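\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cpx}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ext}{\mathcal{E}xt}
\newcommand{\tW}{\tilde{W}}
\newcommand{\vB}{\vec{B}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cmc}{\mathcal{M}_{\cpx}(r,c)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Complex ADHM equations and sheaves on $\p^3$ \\ without spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Frenkel--Jardim correspondence between framed
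admissible torsion-free sheaves on $\p^3$ and stable solutions of the complex
ADHM equations. One universal extension and Mumford's lemma on regular sheaves
replace the Beilinson spectral sequence and the calculations that accompany it.
The original theorem also asserts that the moduli space in rank $r\geq2$ and
charge $c$ is a manifold of dimension $4rc$, which is known to be false in
general. We show that this holds exactly when $c\leq2$, and that for $r\geq4$
and $c>2r$ it fails even for vector bundles.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{FJ}, Frenkel and Jardim carried the ADHM construction, in the form
given to it by Donaldson \cite{D1} and Nakajima \cite{N}, over to torsion-free
sheaves on $\p^3$. Their main theorem \cite[Theorem 16]{FJ}, which incorporates
their Theorem 8, makes three assertions about the moduli space $\cmc$ of
$\cpx$-stable solutions of the complex ADHM equations:
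\begin{itemize}
\item[(A)] its points are in bijection with the isomorphism classes of framed
admissible torsion-free sheaves on $\p^3$ with Chern character $r-c[H]^2$;
\item[(B)] it is non-empty for $r\geq2$;
\item[(C)] it is a smooth complex manifold of dimension $4rc$.
\end{itemize}

The theorem cannot be proved exactly as printed, because \emph{assertion (C) is
false}. In the journal version \cite{FJ2} the main theorem is the bijection (A),
together with its refinements for reflexive and locally-free sheaves. Hauzer and
Langer \cite[Section 6]{HL} gave a counterexample to smoothness, and the
components in rank 2 and charge at most 4 were described by Jardim, Maican and
Tikhomirov \cite{JMT}.

In this paper we prove (A), both of its refinements, and (B) in full. We also
determine what is true in (C): for $r\geq2$ it always holds on a non-empty open
subset, and it holds on the whole space if and only if $c\leq2$. No result of
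\cite{FJ} or \cite{FJ2} is used.

The difficult half of (A) is the passage from a sheaf $\cE$ to matrices. In
\cite{FJ} the Beilinson spectral sequence supplies a monad. Its terms are then
identified by means of Euler sequences, Riemann--Roch and restriction to a
plane, and its maps are normalized with the help of the dual monad. Beilinson's
theorem is also the basis of the treatments in \cite{J,HL,AC} and of the
exposition \cite{D2}; see \cite{HJM} for the extension of (A) to other
varieties. Here we work with a single auxiliary sheaf, the universal extension
$\cQ$ which kills $H^1(\cE(-1))$. Evaluating the sections of $\cQ$ gives the
monad. The restriction of $\cQ$ to the framing line splits in exactly one way,
and this splitting gives both the ADHM form of the monad and its uniqueness.
Beyond standard facts on coherent sheaves, we need only Mumford's lemma,
recalled in Section \ref{converse}.

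The ingredients are classical, and our contribution to (A) is the way they are
combined. Killing cohomology by extensions is the method of Horrocks \cite{Ho}
and Barth--Hulek \cite{BH}. The last step of Proposition \ref{monad} is the
known fact that Ulrich sheaves on projective space are trivial \cite{ES}.
Lifting morphisms to monads is standard \cite[Chapter II]{OSS}, and the normal
form itself comes from \cite{D1,N}. The examples in Section \ref{excess} are
matrix versions of sheaves singular along plane curves, which appear in
\cite{JMT}. Smoothness results for bundles of low rank and charge are in
\cite[Section 8]{HL}.

Section 1 introduces the equations and deals with (B) and (C). Section 2 proves
(A), and its proof needs only the definitions from Section 1. That section ends
with families of framed instanton \emph{bundles} of rank $r\geq4$ whose
dimension exceeds $4rc$; these are incompatible with the dimension formula
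stated for all ranks in \cite{JV}. Two appendices, which serve only the
discussion of (C), treat the quotient by $GL(V)$ and the case $c\leq2$.

\section{Complex ADHM equations}

\subsection{Complex ADHM data}

Put $V=\cpx^c$, $W=\cpx^r$ and $\tW=V\oplus V\oplus W$. A \emph{complex ADHM
datum} is a quadruple $\vB=(B_1,B_2,i,j)$ of matrices of linear forms in two
variables $z,w$, where $B_1,B_2:V\to V$, $i:W\to V$ and $j:V\to W$. (These
matrices carry tildes in \cite{FJ}.) The \emph{complex ADHM equations} are the
coefficients of $z^2$, $zw$ and $w^2$ in
\begin{equation}\label{adhm}
\mu(\vB):=[B_1,B_2]+ij=0 .
\end{equation}
They are preserved by the action
$g\cdot\vB=(gB_1g^{-1},gB_2g^{-1},gi,jg^{-1})$ of $GL(V)$.

\begin{definition}
Evaluate $\vB$ at a point $p=[z:w]\in\p^1$. It is \emph{stable at $p$} if $V$ is
the only subspace which is invariant under $B_1,B_2$ and contains ${\rm Im}\,i$.
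It is \emph{costable at $p$} if $0$ is the only invariant subspace contained in
$\ker j$. The datum is \emph{$\cpx$-stable} if it is stable at every $p$. A
$\cpx$-stable datum is \emph{$\cpx$-semiregular} if it is costable at some $p$,
and \emph{$\cpx$-regular} if it is costable at every $p$.
\end{definition}

As $\p^1$ is compact, $\cpx$-stability and $\cpx$-regularity are open
conditions. Let $Z$ be the variety of $\cpx$-stable solutions of (\ref{adhm}),
and let $\cmc=Z/GL(V)$. The map $Z\to\cmc$ is a locally trivial $GL(V)$-bundle
(Appendix \ref{slices}). So $\cmc$ is a manifold of dimension $4rc$ near a point
exactly when $Z$ is a manifold of dimension $c^2+4rc$ near a point above it.
There are $4c^2+4rc$ unknowns and $3c^2$ equations, so this is the case wherever
the derivative
\begin{equation}\label{dmu}
d\mu(b_1,b_2,i',j')=[b_1,B_2]+[B_1,b_2]+i'j+ij'
\end{equation}
is surjective. For the rest of this section, $r\geq2$ and $c\geq1$.

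\subsection{Existence of solutions}

\begin{proposition}\label{exist}
There is a point of $Z$ at which $d\mu$ is surjective.
\end{proposition}

\begin{proof}
Let $\Delta={\rm diag}(1,\dots,c)$. Take $B_1=z\Delta$, $B_2=w\Delta$, $j=0$,
and let every row of $i$ be $(z,w,0,\dots,0)$. This solves (\ref{adhm}). At any
$p$, an invariant subspace containing ${\rm Im}\,i$ is $\Delta$-invariant and
contains $(1,\dots,1)^t$, so it is $V$.

In (\ref{dmu}), the $(m,n)$ entry of the two commutators together is
$(m-n)(zb_2-wb_1)_{mn}$, and the $(m,m)$ entry of $ij'$ is $zj'_{1m}+wj'_{2m}$.
We can therefore prescribe the diagonal by choosing $j'$, and then the other
entries by choosing $b_1,b_2$.
\end{proof}

\subsection{Smoothness and dimension}\label{excess}

Every datum with $B_2=0$ and $j=0$ is a solution, and such data form a vector
space of dimension $2c^2+2rc$. This exceeds $c^2+4rc$ when $c>2r$. To refute (C)
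it is therefore enough to find one $\cpx$-stable datum of this form.

Let $e_1,\dots,e_c$ be the standard basis of $V$, and let $Ne_k=e_{k+1}$, where
$e_0=e_{c+1}=0$. Define $B$, $i_0$ (by columns) and $j_0$ (by rows) as
\begin{equation}\label{example}
\begin{gathered}
B=zN+wN^t,\qquad i_0=(ze_1,\;we_c,\;0,\dots,0),\\
j_0=(-we_1^t;\;ze_c^t;\;0;\dots;0).
\end{gathered}
\end{equation}
We have $Be_k=ze_{k+1}+we_{k-1}$. If $z\neq0$, then $e_1\in{\rm Im}\,i_0$
generates $V$ under $B$; if $w\neq0$, then $e_c\in{\rm Im}\,i_0$ does. Hence
every datum with $B_1=B$ and $i=i_0$ is $\cpx$-stable. Note also that
\begin{equation}\label{comm}
[B,zN]=zw(e_1e_1^t-e_ce_c^t)=-i_0j_0 .
\end{equation}

\begin{proposition}\label{tangent}
For $c\geq2$, the Zariski tangent space to $Z$ at $P=(B,0,i_0,0)$ has dimension
at least $c^2+4rc+(c-2)^2$.
\end{proposition}

\begin{proof}
Near $P$, the variety $Z$ contains the two affine spaces
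$$ L_1=\{(B_1,0,i,0)\},\qquad L_2=\{(B,b,i_0,j)\ :\ [B,b]+i_0j=0\}. $$
Their directions involve disjoint sets of coordinates, and
$\dim L_1=2c^2+2rc$. The linear equation defining $L_2$ is solved by all pairs
$(b,j)=(0,j)$ in which the first two rows of $j$ vanish. By (\ref{comm}) it is
also solved by
$$ (z\id,0),\quad (w\id,0),\quad (B,0),\quad (zN,j_0), $$
whose first components are linearly independent. So $\dim L_2\geq2(r-2)c+4$.
Adding the two dimensions gives the bound.
\end{proof}

On the other hand, $d\mu$ is surjective at every point of $Z$ when $c\leq2$
(Proposition \ref{small} in Appendix \ref{low}). Together with Propositions
\ref{exist} and \ref{tangent}, this settles (B) and (C).

\begin{theorem}\label{first}
Let $r\geq2$ and $c\geq1$. Then $\cmc$ has a non-empty open subset which is a
complex manifold of dimension $4rc$. The whole of $\cmc$ is a complex manifold
of dimension $4rc$ if and only if $c\leq2$.
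\end{theorem}

The proof shows that it makes no difference whether $Z$ is taken reduced or
with the scheme structure given by (\ref{adhm}).

\begin{remark}\rm
The incorrect step in \cite{FJ} is Proposition 2, which asserts that $d\mu$ is
surjective at all $\cpx$-stable data. Stability makes (\ref{dmu}) surjective
after evaluation at each $p\in\p^1$. However, a surjection of vector bundles on
$\p^1$ need not be surjective on global sections.
\end{remark}

\section{Sheaves on $\p^3$}

Let $[x:y:z:w]$ be coordinates on $\p^3$, let $[H]$ be the class of a plane, and
let $\ell$ be the line $z=w=0$. We call a sheaf \emph{acyclic} if all of its
cohomology groups vanish. Thus $\cO(-1)$, $\cO(-2)$, $\cO(-3)$ and
$\cO_\ell(-1)$ are acyclic.

\begin{definition}
A coherent sheaf $\cE$ on $\p^3$ is \emph{admissible} if $H^p(\cE(k))=0$
whenever $p\leq1$ and $p+k\leq-1$, and whenever $p\geq2$ and $p+k\geq0$. A
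\emph{framing} of a sheaf $\cE$ of rank $r$ is an isomorphism
$\cE|_\ell\simeq W\otimes\cO_\ell$. Isomorphisms of framed sheaves are required
to respect the framings.
\end{definition}

\subsection{From ADHM data to sheaves}

A datum $\vB$ defines maps
$V\otimes\cO(-1)\xrightarrow{\alpha}\tW\otimes\cO\xrightarrow{\beta}V\otimes\cO(1)$
by
\begin{equation}\label{ab}
\alpha=\begin{pmatrix}x+B_1\\ y+B_2\\ j\end{pmatrix},\qquad
\beta=\begin{pmatrix}-y-B_2&x+B_1&i\end{pmatrix},
\end{equation}
and $\beta\alpha=\mu(\vB)$. Over $\ell$ this complex is the direct sum of
$W\otimes\cO_\ell$ and $c$ copies of the exact sequence
$0\to\cO_\ell(-1)\to\cO_\ell^{\oplus2}\to\cO_\ell(1)\to0$. In particular
$\alpha$ is injective and $\beta$ is surjective in the fibres over $\ell$.

\begin{proposition}\label{eigen}
A solution of (\ref{adhm}) is stable at $[z:w]$ if and only if $\beta$ is
surjective in the fibre over $[x:y:z:w]$ for all $x,y\in\cpx$. It is costable at
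$[z:w]$ if and only if $\alpha$ is injective in all these fibres.
\end{proposition}

\begin{proof}
The map $\beta$ fails to be surjective for some $x,y$ exactly when $B_1,B_2$
have a common eigenvector $\varphi\in V^*$ with $\varphi i=0$. In that case
$\ker\varphi$ violates stability. Conversely, if $S\subsetneq V$ violates
stability, then $B_1,B_2$ commute on $V/S$ by (\ref{adhm}), so they have a
common eigenvector in $(V/S)^*$. The second statement is the transpose of the
first.
\end{proof}

Thus a solution is $\cpx$-stable if and only if $\beta$ is surjective. For such
a solution, set $\cE=\ker\beta/{\rm Im}\,\alpha$.

\begin{proposition}\label{sheaf}
The sheaf $\cE$ is admissible and torsion-free, it has a natural framing, and
${\rm ch}(\cE)=r-c[H]^2$.
\end{proposition}

\begin{proof}
Let $D$ be the closed set over which $\alpha$ is not injective in the fibres. It
misses the line $\ell$, so it contains no surface. In particular $\alpha$ is an
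injective map of sheaves. With $\cQ={\rm coker}\,\alpha$ we have exact sequences
\begin{gather}
0\to V\otimes\cO(-1)\to\tW\otimes\cO\to\cQ\to0,\label{s1}\\
0\to\cE\to\cQ\to V\otimes\cO(1)\to0.\label{s2}
\end{gather}
They give the Chern character. They also show that $H^p(\cE(k))=0$ as soon as
$H^{p-1}(\cO(k+1))$, $H^p(\cO(k))$ and $H^{p+1}(\cO(k-1))$ vanish, which happens
throughout the range in the definition of admissibility. Near $\ell$ both
sequences split locally, so the description of (\ref{ab}) over $\ell$ identifies
$\cE|_\ell$ with $W\otimes\cO_\ell$.

It remains to show that $\cE$ is torsion-free. The sheaf $\cK=\ker\beta$ is
locally free. Let $\cI$ and $\cT$ be the image and the cokernel of
$\alpha^t:\cK^*\to V^*\otimes\cO(1)$; its kernel is $\cE^*$. The support of
$\cT$ is $D$, of codimension at least 2, so
$\ext^0(\cT,\cO)=\ext^1(\cT,\cO)=0$. Hence $\cI^*=V\otimes\cO(-1)$, and also
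$\ext^1(\cI,\cO)=\ext^2(\cT,\cO)$. Dualizing $0\to\cE^*\to\cK^*\to\cI\to0$ now
gives
\begin{equation}\label{bidual}
0\to\cE\to\cE^{**}\to\ext^2(\cT,\cO)\to0 ,
\end{equation}
and $\cE^{**}$ is torsion-free.
\end{proof}

\subsection{From sheaves to ADHM data}\label{converse}

A coherent sheaf $\cG$ on projective space is \emph{$0$-regular} if
$H^p(\cG(-p))=0$ for all $p\geq1$. Mumford's lemma \cite[Lecture 14]{Mu} says
that such a sheaf is generated by its global sections, and that $H^p(\cG(k))=0$
for all $p\geq1$ and $k\geq-p$.

Let $\cE$ be admissible. We now write $V$ for the space
$H^1(\cE(-1))={\rm Ext}^1(\cO(1),\cE)$, and form the universal extension
\begin{equation}\label{univ}
0\to\cE\to\cQ\to V\otimes\cO(1)\to0 .
\end{equation}
This is the extension whose connecting map $V\to H^1(\cE(-1))$ is the identity.

\begin{proposition}\label{monad}
For some vector space $V'$, evaluation of sections gives an exact sequence
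\begin{equation}\label{res}
0\to V'\otimes\cO(-1)\to H^0(\cQ)\otimes\cO\to\cQ\to0 .
\end{equation}
\end{proposition}

\begin{proof}
By admissibility, the only cohomology of $\cE(-1)$ is $V$, the sheaf $\cE(-2)$
is acyclic, and $H^3(\cE(-3))=0$. So (\ref{univ}) shows that $\cQ(-1)$ and
$\cQ(-2)$ are acyclic and that $H^3(\cQ(-3))=0$. Thus $\cQ$ is $0$-regular.
Define $\cF$ by the exact sequence
$$ 0\to\cF(-1)\to H^0(\cQ)\otimes\cO\to\cQ\to0 . $$
The evaluation map is an isomorphism on cohomology, because $\cQ$ has no higher
cohomology. It remains so after twisting by $\cO(-1)$ or $\cO(-2)$, because both
sides become acyclic. Therefore $\cF(-1)$, $\cF(-2)$ and $\cF(-3)$ are acyclic.

In particular $\cF$ is $0$-regular. Put $V'=H^0(\cF)$, so that
$V'\otimes\cO\to\cF$ is surjective. The Hilbert polynomials of these two sheaves
have degree at most 3, vanish at $-1,-2,-3$, and equal $\dim V'$ at $0$. Hence
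they coincide. The kernel then has Hilbert polynomial zero, so it is zero.
\end{proof}

By (\ref{univ}) and (\ref{res}), $\cE$ is the cohomology of a monad
$$ V'\otimes\cO(-1)\xrightarrow{\ \alpha\ }H^0(\cQ)\otimes\cO
\xrightarrow{\ \beta\ }V\otimes\cO(1). $$

\begin{proposition}\label{normal}
If $\cE$ is framed, then this monad has the form (\ref{ab}) for a $\cpx$-stable
solution of (\ref{adhm}), and the natural framing is the given one.
\end{proposition}

\begin{proof}
Along $\ell$ the fibre dimension of $\cE$ equals its rank. So $\cE$, and with it
$\cQ$, is locally free near $\ell$, and (\ref{univ}) and (\ref{res}) stay exact
on $\ell$. The first becomes an extension of $V\otimes\cO_\ell(1)$ by
$W\otimes\cO_\ell$. Since $\cO_\ell(-1)$ is acyclic, it splits uniquely:
\begin{equation}\label{split}
\cQ|_\ell=\bigl(V\otimes\cO_\ell(1)\bigr)\oplus\bigl(W\otimes\cO_\ell\bigr).
\end{equation}
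For the same reason, the second shows that $H^0(\cQ)=H^0(\cQ|_\ell)$. Identify
this space with $\tW$ by
\begin{equation}\label{ident}
(v_1,v_2,u)\mapsto(-yv_1+xv_2,\,u).
\end{equation}
Then $\beta|_\ell=(-y\ \ x\ \ 0)$, and the summand $W$ induces the given
framing. The kernel of $\tW\otimes\cO_\ell\to\cQ|_\ell$ is
$V\otimes\cO_\ell(-1)$, embedded by $(x\ \ y\ \ 0)^t$. This identifies $V'$ with
$V$ in such a way that $\alpha|_\ell=(x\ \ y\ \ 0)^t$.

It follows that $\alpha$ is as in (\ref{ab}) and
$\beta=(-y-C_2\ \ \ x+C_1\ \ \ i)$, where $B_k,C_k,i,j$ are linear in $z,w$. Now
$$ 0=\beta\alpha=x(B_2-C_2)+y(C_1-B_1)+(C_1B_2-C_2B_1+ij), $$
so $C_k=B_k$ and (\ref{adhm}) holds. As $\beta$ is surjective, the solution is
$\cpx$-stable by Proposition \ref{eigen}.
\end{proof}

Proposition \ref{sheaf} then shows that ${\rm ch}(\cE)=r-c[H]^2$ with
$c=\dim V$.

\begin{proposition}\label{unique}
Two $\cpx$-stable solutions $\vB,\vB'$ define isomorphic framed sheaves if and
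only if they lie in the same $GL(V)$-orbit.
\end{proposition}

\begin{proof}
If $\vB'=g\cdot\vB$, then $(g,\ g\oplus g\oplus\id_W,\ g)$ is an isomorphism of
monads, and it respects the framings.

Conversely, let $f:\cE\to\cE'$ be an isomorphism of framed sheaves. By
(\ref{s1}), the cokernels $\cQ,\cQ'$ of $\alpha,\alpha'$ become acyclic when
twisted by $\cO(-1)$. Hence ${\rm Ext}^1(\cO(1),\cQ')=0$, and by (\ref{s2}) $f$
extends to a map $\hat f:\cQ\to\cQ'$. On the quotients $V\otimes\cO(1)$ it
induces some $g\in{\rm End}(V)$. The connecting maps of (\ref{s2}) identify $g$
with the map $H^1(\cE(-1))\to H^1(\cE'(-1))$ induced by $f$, so $g$ is
invertible.

There are no non-zero maps $\cO_\ell(1)\to\cO_\ell$, so
$\hat f|_\ell=g\oplus\id_W$ with respect to (\ref{split}). By (\ref{ident}),
$\hat f$ acts on $\tW=H^0(\cQ)=H^0(\cQ|_\ell)$ as $G=g\oplus g\oplus\id_W$. Thus
$\beta'G=g\beta$, and $G\alpha=\alpha'g'$ for some $g'\in{\rm End}(V)$. The
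coefficient of $x$ gives $g'=g$, and the two identities then say that
$\vB'=g\cdot\vB$.
\end{proof}

Propositions \ref{sheaf}, \ref{normal} and \ref{unique} prove (A). Adding
Theorem \ref{first}, we obtain the theorem of Frenkel and Jardim with its
smoothness clause corrected.

\begin{theorem}\label{main}
The construction (\ref{ab}) gives a bijection between
\begin{itemize}
\item $GL(V)$-orbits of $\cpx$-stable solutions of the complex ADHM equations,
and
\item isomorphism classes of framed admissible torsion-free sheaves on $\p^3$
with Chern character $r-c[H]^2$.
\end{itemize}
Every framed admissible sheaf occurs for some $r$ and $c$. For $r\geq2$ and
$c\geq1$ the moduli space is non-empty, and it is a complex manifold of
dimension $4rc$ if and only if $c\leq2$.
\end{theorem}

\subsection{Reflexive and locally-free sheaves}

The two refinements of (A) can be read off from the proof of Proposition
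\ref{sheaf}.

\begin{proposition}\label{refine}
In Theorem \ref{main}, $\cE$ is locally free if and only if $\vB$ is
$\cpx$-regular, and reflexive if and only if $\vB$ is $\cpx$-semiregular.
\end{proposition}

\begin{proof}
The sheaf $\cE=\cK/{\rm Im}\,\alpha$ is locally free exactly when $D$ is empty.
By (\ref{bidual}) it is reflexive exactly when $\ext^2(\cT,\cO)=0$. On a smooth
variety, the first non-zero sheaf $\ext^k(\cT,\cO)$ occurs when $k$ is the
codimension of the support of $\cT$. So $\cE$ is reflexive exactly when $D$ is
finite.

Consider the projection $D\to\p^1$, $[x:y:z:w]\mapsto[z:w]$. Its image is
closed. Its fibres are finite, since each is a closed subset of a plane missing
the line $\ell$. So $D$ is finite if and only if the projection is not onto. By
Proposition \ref{eigen}, the image is the set of points at which $\vB$ is not
costable. Both statements follow.
\end{proof}

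The locally-free sheaves in Theorem \ref{main} are called \emph{framed instanton
bundles} of rank $r$ and charge $c$. They exist for all $r\geq2$ and $c\geq1$.
Indeed, $(B,zN,i_0,j_0)$ is a $\cpx$-stable solution by (\ref{comm}). A non-zero
invariant subspace contains $e_c$ if $z\neq0$, being $N$-invariant, and contains
$e_1$ if $z=0$, being $N^t$-invariant. In neither case does it lie in
$\ker j_0$, so the solution is $\cpx$-regular.

Finally, (C) cannot be rescued by restricting it to bundles.

\begin{proposition}\label{bundles}
For $r\geq4$ and $c\geq1$, the moduli space of framed instanton bundles of rank
$r$ and charge $c$ has dimension at least $c^2+2rc$. This exceeds $4rc$ when
$c>2r$.
\end{proposition}

\begin{proof}
Consider the data in which $B_2=0$, the last two columns of $i$ vanish, and all
but the last two rows of $j$ vanish. They satisfy $ij=0$, so they are solutions.
They form a vector space of dimension $2c^2+2(r-2)c+4c=2c^2+2rc$.

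Since $r\geq4$, this space contains $(B,0,i_0,j_1)$, where the last two rows of
$j_1$ are $we_1^t$ and $ze_c^t$. This datum is $\cpx$-stable. It is also
costable at every point, because $(B^t,j_1^t)$ is obtained from $(B,i_0)$ by
exchanging $z$ with $w$ and permuting columns. So a non-empty open subset of the
space consists of $\cpx$-regular solutions. Its image in $\cmc$ has dimension at
least $2c^2+2rc-c^2$.
\end{proof}

For example, $r=4$ and $c=9$ give a family of dimension at least $153$, while
$4rc=144$. Thus \cite[Corollary 20]{FJ}, and the dimension formula $4rc$ stated
for framed instanton bundles of every rank in \cite{JV}, fail in this range.
These examples say nothing about bundles of rank 2, which are the main
application in \cite{JV}.

\appendix

\section{The quotient by $GL(V)$}\label{slices}

We use the usual local slices; compare \cite[Appendix A]{FJ}. Evaluate a datum
$\vB\in Z$ at $p=[1:0]$. By stability, $V$ is spanned by the vectors
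$m(B_1,B_2)\,iu$, where $m$ is a word in two letters and $u\in W$. Let $\theta$
be a list of $c$ linear combinations of such expressions, and let
$g_\theta(\vB)$ be the $c\times c$ matrix whose columns are their values. Then
$g_\theta(g\cdot\vB)=g\,g_\theta(\vB)$, so the action gives an isomorphism
$$ GL(V)\times\{\vB\in Z:g_\theta(\vB)=\id\}\ \simeq\
\{\vB\in Z:\det g_\theta(\vB)\neq0\}. $$
These invariant open sets cover $Z$. The slices $\{g_\theta=\id\}$ are therefore
charts for $\cmc$, over which $Z\to\cmc$ is a trivial bundle. Given two points
of $Z$, a general $\theta$ works for both, so the quotient is separated.

\section{Charge at most two}\label{low}

\begin{proposition}\label{small}
If $c=1$ or $c=2$, then $d\mu$ is surjective at every point of $Z$.
\end{proposition}

\begin{proof}
Let $Y=\p(V)\times\p^3$, where $H^0(\p(V),\cO(1))=V$. By Proposition
\ref{eigen}, $\beta$ defines a surjection $\tW\otimes\cO_Y\to\cO_Y(1,1)$. A
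twist of its Koszul complex is the exact sequence
$$ \cdots\to\Lambda^{m+1}\tW\otimes\cO_Y(-m,1-m)\to\cdots\to
\tW\otimes\cO_Y(0,1)\to\cO_Y(1,2)\to0 . $$
We have $H^m(\cO_Y(-m,1-m))=0$ for all $m\geq1$. For $m=1$ this is immediate,
for $m=2,3,4$ it holds because $\cO_{\p^3}(1-m)$ is acyclic, and for $m\geq5$
because $\dim Y\leq4$. So the last map is surjective on global sections. That
is, every $c\times c$ matrix $q$ of quadratic forms on $\p^3$ equals $\beta a$
for some matrix $a:V\to\tW$ of linear forms.

Suppose that $q$ involves only $z,w$, and let $a_1,a_2,a_3$ be the blocks of
$a$. On $\ell$ we have $ya_1=xa_2$, so $a_1|_\ell=xh$ and $a_2|_\ell=yh$ for a
constant matrix $h$. Replacing $a$ by $a-\alpha h$, we may assume that $a_1,a_2$
involve only $z,w$. Write $a_3=xk_1+yk_2+k$, with $k_1,k_2$ constant and $k$
linear in $z,w$. Comparing coefficients in $q=\beta a$ gives
$$ a_1=ik_2,\qquad a_2=-ik_1,\qquad q=-B_2a_1+B_1a_2+ik . $$
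By (\ref{dmu}), it follows that $q=d\mu(a_1,\,a_2,\,0,\,k-k_1B_1-k_2B_2)$.
\end{proof}

\end{document}
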